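\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}

\begin{document}

\begin{center}
{\Large\bf A note on blow-up of the critical curvature norm along the Ricci flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent
{\bf Abstract } We study the scale invariant integral $\int|\Rm|^{n/2}$ along a closed Ricci flow. In odd dimensions, we bound the maximum of the curvature by an exponential of this integral taken at the same time. It follows that the integral tends to infinity at a singular time $T$, unless the whole manifold disappears with a compact shrinking soliton as a model. If the volume does not tend to zero, the integral grows at least like $|\log(T-t)|$. In even dimensions, we obtain this rate unless every singular point has a flat orbifold cone as a tangent flow.

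\vspace{1cm}
\noindent {\bf 2020 Mathematics subject classification}: 53E20, 35B44.

\section{Motivation}

Let $M$ be a closed connected manifold of dimension $n\geq3$, and let
\begin{equation}\label{m1}
\partial_tg=-2\,\Ric\qquad\mbox{on }M\times[0,T),\quad T<\infty,
\end{equation}
be a smooth Ricci flow. We write $\Rm$ for its curvature tensor, $R$ for its scalar curvature, $D(t)$ for its diameter, and
$$E(t)=\int_M|\Rm|^{\frac n2}\,dV_{g(t)}.$$
The initial metric enters our estimates through the finite number
$$Y=-\inf_{0<\tau\leq2T}\mu(g(0),\tau),$$
where $\mu$ is Perelman's entropy \cite{P}.

Suppose that $T$ is a singular time. Hamilton \cite{H} showed that
\begin{equation}\label{m2}
\max_M|\Rm|(\cdot,t)\geq\frac{c_n}{T-t}.
\end{equation}
There are integral versions of this statement. One has
\begin{equation}\label{m3}
\int_0^T\|\Rm(\cdot,t)\|_{L^p}^q\,dt=\infty\qquad\mbox{if}\quad\frac n{2p}+\frac1q=1,\quad\frac n2<p<\infty,
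\end{equation}
see B. Wang \cite{W} for $p=q$ and Di Matteo \cite{DM} for the other exponents.

The endpoint $p=n/2$, which is the question whether $E(t)$ blows up, is not covered by (\ref{m3}). It needs an exception, since $E$ is constant on a compact shrinking soliton. The closest results known to us concern flows with bounded $E$ whose scalar curvature satisfies an additional pointwise or integral bound. Such flows have orbifold limits, see Chen and Wang \cite{CW}, Bamler and Zhang \cite{BZ}, Simon \cite{Si}, and Hamanaka \cite{Ha}. For the Navier-Stokes equations, the corresponding endpoint problem was solved by Escauriaza, Seregin, and \v Sver\'ak \cite{ESS} for the upper limit of the critical norm, and by Seregin \cite{Se} for the full limit.

We solve the endpoint problem for the Ricci flow in all odd dimensions. The answer follows from an estimate that uses $E$ at one time only. In this estimate, $T$ need not be singular.

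\begin{theorem}\label{t1}
Let $n$ be odd. There is a constant $C=C(n,Y)$ such that
\begin{equation}\label{m4}
\max_M|\Rm|(\cdot,t)\leq\frac{C\,e^{CE(t)}}{\min\{t,D(t)^2\}}\qquad\mbox{for all }0<t<T.
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $n$ be odd and let $T$ be a singular time. There are constants $c,C>0$ such that, for all $t$ close to $T$,
\begin{equation}\label{m5}
E(t)\geq c\log\frac{\min\{1,D(t)^2\}}{T-t}-C.
\end{equation}
If $\Vol(M,g(t))$ does not tend to zero, then
\begin{equation}\label{m6}
\liminf_{t\to T}\frac{E(t)}{|\log(T-t)|}>0.
\end{equation}
In all cases, either $\lim_{t\to T}E(t)=\infty$, or there are $t_k\to T$ such that the metrics $(T-t_k)^{-1}g(t_k)$ converge smoothly, up to diffeomorphisms, to a gradient shrinking soliton on $M$.
\end{theorem}

The logarithm is the rate of a conical singularity. Indeed, if $|\Rm|\leq C(d_t(x_0,\cdot)^2+T-t)^{-1}$ and the diameter is bounded, then $E(t)\leq C|\log(T-t)|$ by (\ref{a4}) below. Closed flows modelled on asymptotically conical solitons are constructed in \cite{St}.

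Theorem \ref{t1} is false for $n=4$. The Ricci flat metrics on a K3 surface that degenerate to $T^4/\mathbb Z_2$ are static flows with $E$, $Y$, and $1/D$ bounded and with unbounded curvature. At a singular time, orbifold points of this kind are the only obstruction to (\ref{m5}). By a {\it flat orbifold cone} we mean $\RR^n/\Gamma$, where $\Gamma\subset O(n)$ is a nontrivial finite group acting freely on the unit sphere. Singular points and tangent flows are understood in the sense of Bamler and are recalled in Section 2.

\begin{theorem}\label{t3}
Let $n\geq3$ be arbitrary and let $T$ be a singular time. Assume that there is a singular point at which no tangent flow is a flat orbifold cone. Then (\ref{m5}) holds, and so does (\ref{m6}) if the volume does not tend to zero.
\end{theorem}

The assumption holds, for example, for all Type I flows, whose tangent flows are smooth.

The proof has three parts. Suppose that, at one time, a long annulus carries almost no curvature and the entropy is almost constant on the corresponding scales. After rescaling we obtain an ancient limit which is flat far from the center at the final time. We first propagate this flatness backward. This is the scheme of \cite{ESS}, with the strong maximum principle for $R$ in place of backward uniqueness; compare \cite{CLY} for smooth solitons. Next, we show that the limit is a flat cone with at most one singular point. In odd dimensions such a cone is Euclidean if it is orientable, an observation familiar from Einstein manifolds \cite{A}. Finally, we count scales. Counting by means of a monotone quantity is due to Cheeger and Naber \cite{CN}, and rates for critical norms are obtained by summing over annuli in \cite{MR}, \cite{T}, and \cite{BP}. Throughout, we rely on Bamler's theory \cite{B1}--\cite{B3}.

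We do not decide here whether the assumption of Theorem \ref{t3} can be removed in even dimensions.

\section{Known facts and an auxiliary lemma}

We denote by $d_t$ and $B_t(x,r)$ the distance and the balls of $g(t)$, and by $|B_t(x,r)|$ their volume. Shi's local derivative estimates and Hamilton's compactness theorem, see \cite{H}, are used without further reference. Recall also that $R\geq-n/(2t)$.

The conjugate heat kernel based at $(x,t)$ is a family of probability measures
$$d\nu_s=(4\pi\tau)^{-\frac n2}e^{-f(\cdot,s)}\,dV_{g(s)},\qquad\tau=t-s>0.$$
For every solution $h$ of the heat equation, $\int h\,d\nu_s$ is independent of $s$. The Nash entropy
$$\cN(\tau)=\cN_{x,t}(\tau)=\int_Mf\,d\nu_{t-\tau}-\frac n2$$
is nonpositive and nonincreasing in $\tau$. By Perelman's monotonicity and noncollapsing theorems, see \cite{P} and \cite{HN}, there is $\kappa=\kappa(n,Y)>0$ such that, for $r^2\leq t$,
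\begin{equation}\label{a1}
\cN_{x,t}(r^2)\geq-Y,\qquad|B_t(x,r)|\geq\kappa r^n\ \mbox{ if }|\Rm|(\cdot,t)\leq r^{-2}\mbox{ on }B_t(x,r).
\end{equation}
Both properties are invariant under parabolic rescaling.

We need the following results.

\medskip\noindent
{\bf Entropy and regularity} (\cite{HN}, \cite{B1}). There is $\varepsilon_n>0$ such that, for $r^2\leq t$,
\begin{equation}\label{a2}
\cN_{x,t}(r^2)\geq-\varepsilon_n\quad\Longrightarrow\quad|\Rm|(x,t)\leq(\varepsilon_nr)^{-2}.
\end{equation}

\noindent
{\bf Concentration} (\cite{B1}). For each $s\leq t$ there is a point $z$, called a center of $\nu_s$, with
\begin{equation}\label{a3}
\int_Md_s(z,\cdot)^2\,d\nu_s\leq H_n(t-s),
\end{equation}
where $H_n$ depends only on $n$. For $s=t$ we have $\nu_t=\delta_x$ and $z=x$.

\medskip\noindent
{\bf Upper volume bound} (\cite{Z2}, \cite{B1}). For $r^2\leq t/2$,
\begin{equation}\label{a4}
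|B_t(x,r)|\leq C_nr^n.
\end{equation}

\noindent
{\bf Gradient estimate} (\cite{Z1}). If $0<h\leq1$ solves the heat equation on $M\times(t_0,t]$, then, at time $t$,
\begin{equation}\label{a5}
\frac{|\nabla h|^2}{h^2}\leq\frac1{t-t_0}\log\frac1h.
\end{equation}

\noindent
{\bf Backward pseudolocality} (\cite[Section 2]{B3}). For each $\kappa>0$ there is $\sigma=\sigma(n,\kappa)\in(0,1)$ with the following property. If $r^2\leq t$, $|B_t(x,r)|\geq\kappa r^n$, and $|\Rm|(\cdot,t)\leq r^{-2}$ on $B_t(x,r)$, then
\begin{equation}\label{a6}
|\Rm|\leq(\sigma r)^{-2}\qquad\mbox{on }B_t(x,r/2)\times[t-(\sigma r)^2,t].
\end{equation}

A {\it kernel based at time $T$} is a limit, smooth on compact subsets of $M\times[0,T)$, of kernels based at points $(x_i,t_i)$ with $t_i\to T$. The bounds and the monotonicity of $\cN$, as well as (\ref{a3}), pass to the limit. Such a kernel is a {\it singular point} if $\lim_{\tau\to0}\cN(\tau)<0$. At a singular time there is at least one singular point: choose $(x_i,t_i)$ with $|\Rm|(x_i,t_i)\to\infty$ and use (\ref{a2}).

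The last result is the part of Bamler's compactness and structure theory that we use, see \cite{B2} and \cite[Section 2]{B3}. Kernels based at a singular time are included by a diagonal argument.

\begin{theorem}[Bamler]\label{tB}
Let $(M_k,g_k)$ be closed $n$-dimensional Ricci flows starting at times $-T_k\to-\infty$. Let $\nu^k$ be kernels based at time $0$, with potentials $f_k$ and Nash entropies $\cN_k$. Assume that $\cN_k(\tau)\to\Theta\in\RR$ for every $\tau>0$. Then, along a subsequence, there is a connected gradient shrinking soliton $(\cR,g_\infty,f_\infty)$ of dimension $n$, possibly incomplete, with the following properties.
\begin{itemize}
\item[(i)] The completion $(X,d)$ of $\cR$ in its length metric is locally compact, and $X\setminus\cR$ has Hausdorff dimension at most $n-4$.
\item[(ii)] $d\nu^\infty=(4\pi)^{-n/2}e^{-f_\infty}dV_{g_\infty}$ is a probability measure on $\cR$.
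\item[(iii)] There are embeddings $\psi_k$ into $M_k$ of open sets exhausting $\cR$ such that $\psi_k^*g_k(-1)\to g_\infty$ and $f_k(\psi_k(\cdot),-1)\to f_\infty$ in $C^\infty_{loc}(\cR)$.
\item[(iv)] Either $R>0$ everywhere on $\cR$, or $\Ric\equiv0$. In the second case $X$ is a metric cone with a vertex $o$, its dilations preserve $\cR$, and $f_\infty=\frac14d(o,\cdot)^2+\Theta$.
\end{itemize}
\end{theorem}

The theorem applies to the rescalings $r_k^{-2}g(T+r_k^2t)$, $r_k\to0$, of one flow with one singular point. The resulting limits are the {\it tangent flows} at that point.

Backward pseudolocality gives a regularity criterion on a single time slice.

\begin{lemma}\label{l1}
Assume (\ref{a1}). For each $\eta\in(0,1]$ there is $\delta=\delta(n,\kappa,\eta)>0$ such that, for $r^2\leq t$,
$$\int_{B_t(x,r)}|\Rm|^{\frac n2}\,dV_{g(t)}<\delta\quad\Longrightarrow\quad|\Rm|(x,t)\leq\eta r^{-2}.$$
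\end{lemma}
\textsc{Proof} Suppose that $|\Rm|(x,t)>\eta r^{-2}$. Let $y$ maximize $(r-d_t(x,\cdot))^2|\Rm|(\cdot,t)$ on $B_t(x,r)$, and put
$$Q=|\Rm|(y,t),\qquad b=r-d_t(x,y),\qquad\rho=\tfrac12\sqrt{\eta/Q}.$$
Then $b^2Q>\eta$, so $\rho<b/2$. By the choice of $y$, we have $|\Rm|\leq4Q\leq\rho^{-2}$ on $B_t(y,\rho)$. By (\ref{a1}), (\ref{a6}), and Shi's estimates, $|\nabla\Rm|\leq C\rho^{-3}$ on $B_t(y,\rho/4)$, with $C=C(n,\kappa)$. Since $Q=\eta\rho^{-2}/4$, it follows that $|\Rm|\geq\eta\rho^{-2}/8$ on $B_t(y,c\eta\rho)$. This ball lies in $B_t(x,r)$ and has volume at least $\kappa(c\eta\rho)^n$. So the integral is at least $\kappa(c\eta)^n(\eta/8)^{n/2}$, which we take as $\delta$. $\Box$

\section{The ancient limit}

This section and the next one are devoted to the following statement.

\begin{pro}\label{p1}
Let $(M_k,g_k,\nu^k)$ be as in Theorem \ref{tB}, with $M_k$ connected. Assume that the flows satisfy (\ref{a1}) with fixed $Y$ and $\kappa$ whenever $r^2\leq t+T_k$. Let $s_k\leq0$, $s_k\to0$, be times at which $g_k$ is smooth, let $z_k$ be a center of $\nu^k_{s_k}$, and put $d_k=d_{s_k}(z_k,\cdot)$. Assume that $\max_{M_k}d_k\to\infty$ and
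\begin{equation}\label{s1}
\int_{\{1<d_k<A\}}|\Rm|^{\frac n2}\,dV_{g_k(s_k)}\to0\qquad\mbox{for every }A>1.
\end{equation}
Then the limit $X$ is isometric to $\RR^n/\Gamma$, where $\Gamma\subset O(n)$ acts freely on the unit sphere, and $\Theta=-\log|\Gamma|$. If $n$ is odd and the $M_k$ are orientable, then $\Theta=0$.
\end{pro}

We write $B_k(y,r)$ for the balls of $g_k(s_k)$. Fix $L=L(n,\kappa)\geq32$ with $\sigma L\geq4$. The first lemma carries (\ref{s1}) backward in time.

\begin{lemma}\label{l2}
Let $A\geq L$. Uniformly over the points $y$ with $L\leq d_k(y)\leq A$,
\begin{equation}\label{s2}
\sup_{B_k(y,4)\times[-2,s_k]}|\Rm|\to0.
\end{equation}
In particular, on $B_k(y,4)$ the metrics $g_k(t)$, $-2\leq t\leq s_k$, agree up to a factor $1+o(1)$.
\end{lemma}
\textsc{Proof} Take any sequence $y_k$ of such points. Unit balls centered in $B_k(y_k,L/2)$ lie in $\{1<d_k<A+L\}$. By (\ref{s1}) and Lemma \ref{l1}, $|\Rm|(\cdot,s_k)\to0$ uniformly on $B_k(y_k,L/2)$. Now (\ref{a1}) and (\ref{a6}) with $r=L/2$ give
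$$|\Rm|\leq1\qquad\mbox{on }B_k(y_k,8)\times[s_k-4,s_k].$$
Shift time by $s_k$. A subsequence of these local flows converges smoothly to a Ricci flow on $B\times(-4,0]$, where $B$ is a ball of radius $7$ for the final metric.

The limit is flat at time $0$. It has $R\geq0$, because $T_k\to\infty$. Since
$$\partial_tR=\Delta R+2|\Ric|^2,$$
the strong maximum principle gives $R\equiv0$ on $B\times(-4,0]$, and then $\Ric\equiv0$. So the limit does not depend on time, and it is flat at all times. Every subsequence has a further subsequence of this kind, which proves (\ref{s2}). $\Box$

\medskip
Next, we check that the measures $\nu^k$ give a definite mass to these flat regions.

\begin{lemma}\label{l3}
For each $A\geq L$ there is a number $F(A)$ such that, for large $k$,
\begin{equation}\label{s3}
f_k(\cdot,-1)\leq F(A)\quad\mbox{on }B_k(y,1)\qquad\mbox{whenever }L\leq d_k(y)\leq A.
\end{equation}
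\end{lemma}
\textsc{Proof} Choose a smooth function $0\leq\chi\leq1$, equal to $1$ on $B_k(y,1)$ and supported in $B_k(y,2)$. Let $h$ solve the heat equation on $M_k$ with $h(\cdot,-\frac12)=\chi$. By Lemma \ref{l2} and (\ref{a1}), the geometry of $B_k(y,4)\times[-2,s_k]$ is uniformly bounded. Comparison with the Dirichlet problem there gives $h(y,s_k)\geq c>0$.

Once $s_k\geq-\frac14$, the function $\sqrt{\log(1/h)}$ is $1$-Lipschitz at time $s_k$, by (\ref{a5}). Hence $h(\cdot,s_k)\geq c(A)>0$ on $B_k(z_k,1)$. By (\ref{a3}), this ball has $\nu^k_{s_k}$-measure at least $1-H_n|s_k|\geq\frac12$. Therefore
$$\nu^k_{-1/2}(B_k(y,2))\geq\int\chi\,d\nu^k_{-1/2}=\int h\,d\nu^k_{s_k}\geq\tfrac12c(A).$$
The density of $\nu^k$ is a positive solution of the conjugate heat equation, which is parabolic in the variable $-t$. The local parabolic Harnack inequality in $B_k(y,4)$ bounds this density from below on $B_k(y,1)$ at time $-1$. This is (\ref{s3}). $\Box$

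\medskip
Pass to the subsequence given by Theorem \ref{tB}. Fix numbers $a\geq1$ and $A_0$ with
\begin{equation}\label{s4}
\tfrac14a^2+\Theta>F(L+1),\qquad A_0=L+2a+10.
\end{equation}
Since $M_k$ is connected and $\max d_k\to\infty$, there are points $y_k$ with $d_k(y_k)=A_0$.

\begin{lemma}\label{l4}
The manifold $\cR$ is flat, and $X$ is a cone. Moreover, there is a point $x_0\in\cR\setminus\{o\}$ such that $\psi_k(x_0)\in B_k(y_k,1)$ along a subsequence.
\end{lemma}
\textsc{Proof} By Lemmas \ref{l2} and \ref{l3} and by (\ref{a1}), there is $m>0$ with $\nu^k_{-1}(B_k(y_k,1))\geq3m$ for large $k$. By (ii), we can choose a compact set $K\subset\cR$ with $\nu^\infty(K)>1-m$. By (iii), the sets
$$K_k=K\cap\psi_k^{-1}(B_k(y_k,1))$$
satisfy $\nu^\infty(K_k)\geq m$ for large $k$. So the set $K_\infty$ of points that lie in infinitely many $K_k$ has measure at least $m$. By (\ref{s2}) and (iii), the curvature of $g_\infty$ vanishes on $K_\infty$.

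This excludes the first case in (iv). Thus $\Ric\equiv0$ and $X$ is a cone. A Ricci flat metric is real analytic in harmonic coordinates. Its curvature vanishes on a set of positive measure and $\cR$ is connected, so $\cR$ is flat. Any point of $K_\infty\setminus\{o\}$ can serve as $x_0$. $\Box$

\section{The limit at spatial infinity}

So far, $X$ could be a cone such as $\RR^{n-4}\times\RR^4/\Gamma$, whose singular set reaches infinity. We now exclude this. We keep the subsequence of Lemma \ref{l4} and write $|x|=d(o,x)$. The first step is to show that the whole far part of $\cR$ corresponds to the region controlled by Lemma \ref{l2}.

\begin{lemma}\label{l5}
For each $x\in\cR$ with $|x|>a$ there is $A_x$ such that $L\leq d_k(\psi_k(x))\leq A_x$ for large $k$.
\end{lemma}
\textsc{Proof} The set $\cR\setminus\{o\}$ is connected and invariant under dilations. Hence $\cR\cap\{|\cdot|>a\}$ is connected. Join $x_0$ to $x$ by a unit speed path $\gamma:[0,\ell]\to\cR$ which moves radially outward on $[0,a]$ and stays in $\{|\cdot|>a\}$ on $[a,\ell]$. Put
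$$\phi_k=d_k\circ\psi_k\circ\gamma,\qquad A_x=A_0+2\ell+2.$$
We have $|\phi_k(0)-A_0|<1$. By Lemma \ref{l2} and (iii), for large $k$ the function $\phi_k$ is $2$-Lipschitz as long as its values stay in $[L,A_x]$.

Consider the first parameter $u$ at which $\phi_k$ leaves $(L+1,A_x)$, if there is one. The Lipschitz bound and the choice of $A_0$ and $A_x$ show that $\phi_k(u)=L+1$ and $u>a$. Lemma \ref{l3} then gives
$$f_k(\psi_k(\gamma(u)),-1)\leq F(L+1).$$
But $f_k(\psi_k(\gamma(\cdot)),-1)$ converges uniformly to $\frac14|\gamma|^2+\Theta$, and $|\gamma|>a$ on $[a,\ell]$. For large $k$ this contradicts (\ref{s4}). $\Box$

\begin{lemma}\label{l6}
Every point $q\in X$ with $|q|=a+2$ has a neighborhood isometric to a Euclidean ball.
\end{lemma}
\textsc{Proof} By Lemmas \ref{l2} and \ref{l5} and the volume bound in (\ref{a1}), there is $\iota=\iota(n,\kappa)\in(0,1)$ with the following property. For each $x\in\cR$ with $|x|>a$, the $g_k(-1)$-balls of radius $\iota$ about $\psi_k(x)$ converge smoothly, in normal coordinates, to the Euclidean ball of that radius.

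Choose $x\in\cR$ with $d(x,q)<\iota/10$. Let $B_X(r)$ be the ball in $X$ with center $x$ and radius $r$, and let $U=\cR\cap B_X(\iota)$. Since $d$ is the length metric of $\cR$, the set $U$ is connected, and $\psi_k$ maps any compact subset of $U$ into the above ball for large $k$. Compose $\psi_k$ with the normal coordinates. A subsequence converges to a local isometry $\Phi:U\to\RR^n$ with $\Phi(x)=0$. It is injective, being a local diffeomorphism and a locally uniform limit of embeddings.

The map $\Phi$ is $1$-Lipschitz on $\cR\cap B_X(\iota/2)$, and so it extends to $B_X(\iota/2)$. By (i), the set
$$S=\Phi\big(\overline{B_X(\iota/3)}\setminus\cR\big)$$
is compact and has dimension at most $n-4$.

Let $p,p'\in\cR\cap B_X(\iota/10)$. We can join $\Phi(p)$ to $\Phi(p')$ by a broken line which misses $S$, except possibly at its ends, and whose length is less than $\iota/5$ and arbitrarily close to $|\Phi(p)-\Phi(p')|$. Lift it through $\Phi$, starting at $p$. The lift stays in $B_X(\iota/3)$. By the definition of $S$, it cannot reach $X\setminus\cR$ before its end. It ends at $p'$, because $\Phi$ is injective on $U$ and maps a neighborhood of $p'$ onto a neighborhood of $\Phi(p')$. Hence $d(p,p')=|\Phi(p)-\Phi(p')|$.

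Lifting broken lines that start at $0$ shows in the same way that the image of $\cR\cap B_X(\iota/10)$ contains every point of the Euclidean ball of radius $\iota/10$ outside $S$. Passing to completions, we see that $\Phi$ is an isometry from $B_X(\iota/10)$ onto that ball. $\Box$

\medskip\noindent
\textsc{Proof of Proposition \ref{p1}} By Lemma \ref{l6} and dilation, $X\setminus\{o\}$ is a smooth flat manifold. The function $|\cdot|^2$ has Hessian $2g_\infty$ on $\cR$, whose complement does not disconnect any ball. So it is a quadratic polynomial in each flat chart. Therefore the link $\{|\cdot|=1\}$ is a smooth manifold of constant curvature one. It is compact and connected, so it equals $S^{n-1}/\Gamma$ for a finite group $\Gamma$ acting freely. Thus $X=\RR^n/\Gamma$. By (ii) and (iv),
$$1=(4\pi)^{-\frac n2}\int_Xe^{-\frac14|x|^2-\Theta}\,dV=\frac{e^{-\Theta}}{|\Gamma|}.$$

If the $M_k$ are orientable, then so is $\cR$, by (iii). By (i), every loop in $X\setminus\{o\}$ can be deformed into $\cR$. Hence $X\setminus\{o\}$ is orientable and $\Gamma\subset SO(n)$. For odd $n$, every element of $SO(n)$ fixes a unit vector. So $\Gamma$ is trivial and $\Theta=0$. $\Box$

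\section{Counting scales}

\textsc{Proof of Theorem \ref{t1}} We use $Y$ only through (\ref{a1}). Both parts of (\ref{a1}) pass to the orientable double cover: balls project onto balls, and the heat kernel of the cover is bounded by the pull-back of the heat kernel of $M$, so the Nash entropy does not decrease. On the cover, $E$ is doubled and $D$ does not decrease. Thus we may assume that $M$ is orientable.

Fix $(x,t)$ and put $\ell=\min\{\sqrt t,D(t)\}$. We claim that there is an integer $N=N(n,Y)$ with the following property. If $2^Nr\leq\ell$ and
\begin{equation}\label{c1}
\cN_{x,t}(4^{-N}r^2)-\cN_{x,t}(4^Nr^2)\leq\frac1N,
\end{equation}
\begin{equation}\label{c2}
\int_{\{r<d_t(x,\cdot)<2^Nr\}}|\Rm|^{\frac n2}\,dV_{g(t)}\leq\frac1N,
\end{equation}
then $\cN_{x,t}(r^2)\geq-\varepsilon_n$.

If not, take a counterexample for each $N=k$ and rescale it so that $r=1$ and the base time is $0$. Then $T_k\geq4^k$, and some point is at distance at least $2^{k-1}$ from the base point. By (\ref{a1}), (\ref{c1}), and monotonicity, a subsequence of the Nash entropies converges to a constant $\Theta\in[-Y,-\varepsilon_n]$. By (\ref{c2}), Proposition \ref{p1} applies with $s_k=0$. It gives $\Theta=0$, a contradiction.

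Now let $r_j=4^{-Nj}\ell$ for $j\geq1$. The intervals $(2^{-N}r_j,2^Nr_j)$ are disjoint and lie in $(0,\ell)$. The Nash entropy is monotone with values in $[-Y,0]$, so (\ref{c1}) fails for at most $NY$ of the radii $r_j$. Likewise, (\ref{c2}) fails for at most $NE(t)$ of them. So both hold for some $j\leq N(Y+E(t))+1$. By the claim and (\ref{a2}),
$$|\Rm|(x,t)\leq(\varepsilon_nr_j)^{-2}\leq\varepsilon_n^{-2}\,16^{N^2(Y+E(t))+N}\,\ell^{-2}.$$
This is (\ref{m4}). $\Box$

\medskip\noindent
\textsc{Proof of Theorem \ref{t2}} Inequality (\ref{m5}) follows from (\ref{m2}) and (\ref{m4}). Since $R$ is bounded from below, $e^{-Ct}\Vol(M,g(t))$ is nonincreasing for some $C$, so the volume has a limit at $T$. If the limit is positive, then $D(t)$ is bounded from below by (\ref{a4}), and (\ref{m6}) follows from (\ref{m5}).

Suppose now that $E(t_k)$ is bounded for some sequence $t_k\to T$, and put $\tau_k=T-t_k$. By (\ref{m5}) and (\ref{m4}), for large $k$,
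\begin{equation}\label{c3}
D(t_k)^2\leq C\tau_k,\qquad|\Rm|(\cdot,t_k)\leq CD(t_k)^{-2}.
\end{equation}
We bound the diameter from below by a standard argument. Let $\lambda(t)$ be the lowest eigenvalue of $-4\Delta+R$. Perelman's inequality $\lambda'\geq\frac2n\lambda^2$ gives $\lambda(t_k)\leq n/(2\tau_k)$. Testing $\mu$ with the normalized first eigenfunction and using Jensen's inequality, we find
$$-Y\leq\mu(g(t_k),\tau_k)\leq\tau_k\lambda(t_k)+\log\Vol(M,g(t_k))-\frac n2\log(4\pi\tau_k)-n.$$
Hence $\Vol(M,g(t_k))\geq c\tau_k^{n/2}$, and $D(t_k)^2\geq c\tau_k$ by (\ref{a4}).

Together with (\ref{c3}), this shows that the flows $\tau_k^{-1}g(T+\tau_kt)$ have bounded curvature, bounded diameter, and volume bounded from below at $t=-1$. By (\ref{a6}), their curvature is bounded on a fixed interval $[-1-c,-1]$. So a subsequence converges smoothly, up to diffeomorphisms, to a flow $\bar g$ on $M\times(-1-c,-1]$.

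The function $\mu(g(t),T-t)$ is nondecreasing. It is also scale invariant and continuous under smooth convergence. Therefore its limit at $T$ is finite and equals $\mu(\bar g(t),-t)$ for every $t\in(-1-c,-1]$. By the equality case of Perelman's monotonicity formula, $\bar g$ is a gradient shrinking soliton. $\Box$

\medskip\noindent
\textsc{Proof of Theorem \ref{t3}} Let $\nu$ be the given singular point, let $\Theta<0$ be the limit of its Nash entropy, and let $z_t$ be a center of $\nu_t$. We claim that there is an integer $N$ such that
\begin{equation}\label{c4}
\int_{\{r<d_t(z_t,\cdot)<2^Nr\}}|\Rm|^{\frac n2}\,dV_{g(t)}\geq\frac1N
\end{equation}
whenever
$$N\sqrt{T-t}\leq r\leq2^{-N}\min\{1,D(t)\}.$$

If not, choose $t_k$ and $r_k$ violating the claim for $N=k$. The flows $r_k^{-2}g(T+r_k^2t)$ and the times $s_k=(t_k-T)/r_k^2$ satisfy the assumptions of Proposition \ref{p1}. So $\nu$ has a tangent flow $\RR^n/\Gamma$, where $\Gamma$ acts freely on the sphere and $|\Gamma|=e^{-\Theta}>1$. This contradicts the assumption of the theorem.

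The admissible radii of the form $r=2^{Nj}N\sqrt{T-t}$, $j\geq0$, give disjoint annuli. Summing (\ref{c4}) over them yields (\ref{m5}), and (\ref{m6}) follows as in the previous proof. $\Box$

\end{document}
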